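\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Global Uniqueness for Attractive BEC Systems]{Ground States of Multi-Component Attractive Bose-Einstein Condensates: Global Uniqueness in Anisotropic Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study ground states of $n$-component attractive Bose-Einstein condensates with prescribed masses in $\R^2$. For a class of traps containing all concentric harmonic traps, with arbitrary frequencies and orientations, we prove that the ground state is unique whenever it exists. The couplings need not be small or close to collapse, and the traps need not have an axis of symmetry. For a second class, containing all separable power traps of degree at least two, we prove that there is exactly one positive solution below the collapse threshold, that it is non-degenerate, and that there is none at or above the threshold. The proofs combine the dilation structure of the planar problem with the FKG inequality for a Poisson expansion of the Feynman-Kac formula.
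\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider the stationary Gross-Pitaevskii system with $n\ge1$ components
\begin{equation}\label{GP}
-\Delta u_i+V_i(x)u_i=\mu_iu_i+\sum_{j=1}^n\beta_{ij}u_j^2u_i\ \text{ in }\R^2,\qquad \int u_i^2=m_i,\quad 1\le i\le n.
\end{equation}
The unknowns are the chemical potentials $\mu_i\in\R$ and $u=(u_1,\dots,u_n)\in\X=\mathcal H_1\times\dots\times\mathcal H_n$, where
\[
\mathcal H_i=\Big\{v\in H^1(\R^2):\ \|v\|_{\mathcal H_i}^2:=\int\big(|\nabla v|^2+V_iv^2\big)<\infty\Big\}.
\]
Integrals in $x$ are over $\R^2$ unless a domain is indicated. The system models a mixture of Bose-Einstein condensates (BEC) with masses $m_i>0$ in traps $V_i$. Throughout, $B=(\beta_{ij})$ is symmetric and $\beta_{ij}\ge0$, so that all interactions are attractive. The traps are continuous, grow at most polynomially, and satisfy
\begin{equation}\label{V}
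V_i(0)=0<V_i(x)\ \text{ for }x\ne0,\qquad \lim_{|x|\to\infty}V_i(x)=\infty.
\end{equation}
A solution is called \emph{positive} if all its components are positive.

Put $K(u)=\sum_i\int|\nabla u_i|^2$ and $N(u)=\frac12\sum_{i,j}\beta_{ij}\int u_i^2u_j^2$. A \emph{ground state} is a nonnegative minimizer of
\begin{equation}\label{E}
E(u)=K(u)+\sum_i\int V_iu_i^2-N(u)\quad\text{on}\quad\mathcal M=\Big\{u\in\X:\ \int u_i^2=m_i\ \text{for all }i\Big\}.
\end{equation}
Every ground state is a positive solution of \eqref{GP}. Ground states exist if and only if
\begin{equation}\label{Gamma}
\Gamma(B,m):=\sup\Big\{\frac{N(v)}{K(v)}:\ 0\ne v\in H^1(\R^2)^n,\ \int v_i^2\le m_i\ \text{for all }i\Big\}<1,
\end{equation}
see Lemma \ref{lem:threshold}. Let $w$ be the positive radial solution of $\Delta w-w+w^3=0$ in $H^1(\R^2)$, which is unique by \cite{Kw}, and let $a^*=\|w\|_2^2$. For $n=1$ one has $\Gamma=\beta_{11}m_1/a^*$ by \cite{We}.

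Guo, Li, Wei and Zeng \cite{GLWZ1,GLWZ2} studied the case $n=2$, $\beta_{11}=a$, $\beta_{22}=b$, $\beta_{12}=\beta$, with only the total mass prescribed:
\begin{equation}\label{e}
e(a,b,\beta)=\inf\Big\{E(u_1,u_2):\ (u_1,u_2)\in\X,\ \int(u_1^2+u_2^2)=1\Big\}.
\end{equation}
For traps satisfying \eqref{V}, their existence result reads as follows.

\medskip
\noindent{\bf Theorem A (\cite{GLWZ1}).} {\em For $a,b,\beta>0$, the infimum \eqref{e} is attained exactly when
\begin{equation}\label{range}
a<a^*,\qquad b<a^*,\qquad \beta<\beta^*:=a^*+\sqrt{(a^*-a)(a^*-b)}.
\end{equation}}

Uniqueness is much less understood, because the attractive energy is not convex in the densities. Near collapse it can be derived from blow-up analysis and local Pohozaev identities. This was done by Guo, Lin and Wei \cite{GLW} for one component, in \cite{GLWZ1} as $\beta\nearrow\beta^*$, and in \cite{GLWZ2} as $(a,\beta)\to(a^*,a^*)$ within a certain region. For one component, uniqueness also holds for small coupling, and for almost every coupling in radially increasing traps \cite{GWZZ}. Recently Bai \cite{Bai} proved it for every subcritical mass when $n=1$ and $V_1=|x|^2+\eps|x|^4$, $\eps\ge0$, by a radial argument that builds on \cite{HO}. For two components without traps and with equal chemical potentials, see \cite{CLWY}. Further existence results for trapped systems are in \cite{GZZ2,GGYY,YT}. Some hypothesis on the shape of the traps is necessary, since symmetry breaks for multi-well and ring-shaped traps \cite{GS,GZZ1}.

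Our aim is to prove uniqueness on the \emph{whole} existence range, for any number of components and for non-radial traps that may differ from one component to another.

\subsection{Main results}

We use two classes of traps.

\begin{definition}\label{def:traps}
Let $V$ satisfy \eqref{V}, and let $\Omega=(0,\infty)^2$.
\begin{itemize}
\item[(G)] $V$ is of class (G) if, for some $0<p\le2$ and some finite positive measure $\omega$ on the unit circle,
\[
V(x)=\int_{S^1}|x\cdot\xi|^p\,\omega(d\xi).
\]
\item[(R)] $V$ is of class (R) if $V\in C^2(\R^2)$ is even in $x_1$ and in $x_2$, its derivatives up to order two grow at most polynomially, and
\[
\partial_1V>0,\qquad\partial_2V>0,\qquad\partial_1\partial_2V\le0\quad\text{in }\Omega.
\]
\end{itemize}
\end{definition}

Class (G) contains every positive definite quadratic form, and more generally $|Ax|^p$ for invertible $A$ and $0<p\le2$. It also contains $\|x\|^p$ for \emph{every} norm on $\R^2$ and $0<p\le1$, see \cite[Chapter 6]{Ko}. Class (R) contains $c_1|x_1|^p+c_2|x_2|^q$ for $p,q\ge2$, and $(1+c_1x_1^2+c_2x_2^2)^{p/2}-1$ for $0<p\le2$, where $c_1,c_2>0$.

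\begin{theorem}\label{thm:G}
Suppose that $V_1,\dots,V_n$ are of class {\rm(G)}, possibly with different degrees and measures. If $\Gamma(B,m)<1$, then \eqref{E} has exactly one ground state $u$. Each $u_i^2$ is a mixture of centered Gaussians. Moreover, every positive solution $\tilde u$ of \eqref{GP} satisfies
\begin{equation}\label{peak}
\int_S\tilde u_i^2\le\int_Su_i^2\qquad\text{for all $i$ and all convex sets }S=-S.
\end{equation}
\end{theorem}

The theorem applies, for instance, to two elongated harmonic traps crossing at any angle. In that case neither moving planes nor ODE methods are available. We instead introduce an order on densities, in which a smaller density is obtained by displacing the Gaussians that make up a larger one. The main step, Proposition \ref{prop:comp}, shows that the map sending an attractive potential to its ground state density preserves this order. It follows that any two positive solutions lie below a third one. On the other hand, in the plane the energy of a solution is a weighted sum of its trap energies (cf. \cite{PR}), so a larger solution has strictly smaller energy.

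For the second class we obtain a classification of all positive solutions.

\begin{theorem}\label{thm:R}
Suppose that $V_1,\dots,V_n$ are of class {\rm(R)}.
\begin{enumerate}
\item[(i)] If $\Gamma(B,m)\ge1$, then \eqref{GP} has no positive solution.
\item[(ii)] If $\Gamma(B,m)<1$, then \eqref{GP} has exactly one positive solution $(u,\mu)$. It is the ground state, and it depends real-analytically on $(B,m)$.
\item[(iii)] This solution is non-degenerate: the form
\[
\Q(\phi)=\sum_i\int\Big(|\nabla\phi_i|^2+\Big(V_i-\mu_i-\sum_j\beta_{ij}u_j^2\Big)\phi_i^2\Big)-2\sum_{i,j}\beta_{ij}\int u_iu_j\phi_i\phi_j
\]
is positive for every $\phi\in\X\setminus\{0\}$ such that $\int u_i\phi_i=0$ for all $i$.
\end{enumerate}
\end{theorem}

The difficulty here is to control perturbations that are even in both variables. We show in Proposition \ref{prop:cone} that the linear response of each density preserves the cone of functions whose averages over centered rectangles decrease. The Krein-Rutman theorem and the generator of dilations then give $\Q>0$ at \emph{every} positive solution. Uniqueness follows by continuation to $B=0$; compare \cite{FL} for this way of passing from non-degeneracy to uniqueness.

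Both theorems rest on one probabilistic idea, which comes from the study of the polaron. Mukherjee and Varadhan \cite{MV} expanded the polaron path measure into Gaussian measures indexed by a point process, and Bazaes, Mukherjee, Sellke and Varadhan \cite{BMSV} applied the FKG inequality to that process. We adapt this device to the self-consistent potentials in \eqref{GP}.

Our last result returns to problem \eqref{e}.

\begin{theorem}\label{thm:e}
Suppose that $V_1,V_2$ are both of class {\rm(G)} or both of class {\rm(R)}, and that $a,b,\beta>0$ satisfy \eqref{range}.
\begin{enumerate}
\item[(i)] A nonnegative minimizer of $e(a,b,\beta)$ is determined by the number $\int u_1^2$.
\item[(ii)] Let $V_1=V_2$ and $q(s)=as^2+b(1-s)^2+2\beta s(1-s)$. The nonnegative minimizers are exactly the pairs $(\sqrt s\,U,\sqrt{1-s}\,U)$, where $s$ maximizes $q$ on $[0,1]$ and $U$ is the unique one-component ground state of mass $1$ and coupling $\max_{[0,1]}q$. In particular, the nonnegative minimizer is unique unless $a=b\ge\beta$. If $a>b$, then $u_2\equiv0$ for $\beta\le a$, while $\int u_2^2=\frac{\beta-a}{2\beta-a-b}$ for $\beta>a$.
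\end{enumerate}
\end{theorem}

The reduction to one component in (ii) is elementary; the input from the preceding theorems is the uniqueness of $U$. For a common trap, (ii) covers the whole range \eqref{range}, including the transition region left undecided in \cite{GLWZ2}. We also note that, whenever the time-dependent system is well posed in the energy space with the usual conservation laws, as it is for harmonic traps, the argument of \cite{CL} turns our uniqueness results into orbital stability of the ground state modulo the $n$ phases.

Two limitations should be stated. Our classes do not contain every convex trap; for example, $(x_1^2+2x_2^2)^2$ belongs to neither. Also, in Theorem \ref{thm:G} we do not exclude positive solutions of higher energy.

The plan of the paper is the following. Section 2 contains standard facts and the correlation inequality. Theorem \ref{thm:G} is proved in Section 3. Theorems \ref{thm:R} and \ref{thm:e} are proved in Section 4. Appendix A gives the proofs of Lemmas \ref{lem:threshold} and \ref{lem:sym}.

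\section{A Correlation Inequality for Path Measures}

We first collect some standard facts. The embedding $\mathcal H_i\subset L^q(\R^2)$ is compact for $2\le q<\infty$. For $W\in L^2(\R^2)$, the operator $-\Delta+V_i-W$ has discrete spectrum and a simple lowest eigenvalue. The corresponding normalized eigenfunction can be taken positive, is the only nonnegative normalized eigenfunction, and depends continuously on $W\in L^2$.

For a positive solution $u$ of \eqref{GP} we write
\begin{equation}\label{WL}
W_i=\sum_j\beta_{ij}u_j^2,\qquad L_i=-\Delta+V_i-W_i-\mu_i.
\end{equation}
Thus $L_i\ge0$ and $\ker L_i=\R u_i$. Local estimates for subsolutions give $u_i\to0$ at infinity, and comparison with $e^{-|x|}$ then gives $u_i\le Ce^{-|x|}$. By interior estimates, $\|u_i\|_{W^{2,q}(B_1(x))}$ decays exponentially for every $1<q<\infty$. For traps of class (R) the same holds for the $W^{4,q}$ norms. These bounds justify the differentiations and integrations by parts below.

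\begin{lemma}\label{lem:threshold}
Under \eqref{V}, problem \eqref{E} has a ground state if and only if $\Gamma(B,m)<1$.
\end{lemma}

The proof, which is of a standard kind, is in Appendix A.

Let $g(x)=e^{-|x|^2/2}$ and $T>0$. Start from the law of Brownian paths $(X_s)_{|s|\le T}$ in $\R^2$ with generator $\Delta$ and Lebesgue initial measure, multiply it by $g(X_{-T})g(X_T)$, and normalize. We denote the resulting probability by $\mathbf P$ and its expectation by $\mathbf E$. Under $\mathbf P$, the process $X$ is centered Gaussian with independent coordinates. If $U$ is continuous and bounded below, the Feynman-Kac formula gives
\begin{equation}\label{FK}
\mathbf E\Big[F(X_0)\,e^{-\int_{-T}^TU(X_s)\,ds}\Big]=c_T\int F\,\big(e^{-T(-\Delta+U)}g\big)^2.
\end{equation}

Suppose now that $c-U=\int k_z\,\pi(dz)$, where $c$ is a constant, $0\le k_z\le1$, and $\pi$ is a finite measure. Let $\eta$ be a Poisson process of points $(s,z)$ with intensity $1_{[-T,T]}\,ds\,\pi(dz)$, independent of $X$, and let $\EE$ be its expectation. The generating functional of $\eta$ yields
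\begin{equation}\label{Poisson}
e^{-\int_{-T}^TU(X_s)\,ds}=C\;\EE\prod_{(s,z)\in\eta}k_z(X_s),
\end{equation}
where $C>0$ does not depend on the path. We regard $\eta$ as a finite set, and call a function of $\eta$ \emph{increasing} if it does not decrease when points are added. The next lemma is a known form of the FKG inequality (cf. \cite[Section 3.3]{BMSV}), and we include the short proof.

\begin{lemma}\label{lem:FKG}
Let $0<f\le1$ be such that $\eta\mapsto f(\eta\cup\{P\})/f(\eta)$ is increasing for each point $P\notin\eta$. If $F,G$ are both increasing or both decreasing, $G$ is bounded and $\EE[f|F|]<\infty$, then
\[
\EE[fFG]\,\EE[f]\ge\EE[fF]\,\EE[fG].
\]
\end{lemma}

\begin{proof}
Two independent copies of $\eta$ are obtained by taking a Poisson process $\bar\eta$ of twice the intensity and splitting it uniformly at random into $S$ and $S^c=\bar\eta\setminus S$. Hence twice the difference of the two sides is the expectation of
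\begin{equation}\label{split}
2^{-|\bar\eta|}\sum_{S\subset\bar\eta}f(S)f(S^c)\big(F(S)-F(S^c)\big)\big(G(S)-G(S^c)\big).
\end{equation}
By the hypothesis on $f$, the weight $\lambda(S)=f(S)f(S^c)$ satisfies $\lambda(S\cup S')\lambda(S\cap S')\ge\lambda(S)\lambda(S')$. The FKG inequality \cite{FKG} states that, for such a weight on the subsets of a finite set, two increasing functions have nonnegative covariance. The last two factors in \eqref{split} are monotone in $S$ in the same direction, and they have mean zero because $\lambda(S)=\lambda(S^c)$. So \eqref{split} is nonnegative.
\end{proof}

\section{Uniqueness of Nonnegative Minimizers: Traps of Class (G)}

Let $\mathbb S_+$ be the set of positive semidefinite $2\times2$ matrices, with the usual order of quadratic forms. For $\Sigma\in\mathbb S_+$, let $\gamma_\Sigma$ be the centered Gaussian law with covariance $\Sigma$, identified with its density when $\Sigma>0$.

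\begin{definition}
For nonnegative $\tilde\rho,\rho\in L^1(\R^2)$ we write $\tilde\rho\preceq\rho$ if there is a finite positive measure $\nu$ on $\mathbb S_+\times\R^2$ such that, as measures,
\begin{equation}\label{order}
\rho=\int\gamma_\Sigma\,\nu(d\Sigma,dy),\qquad\tilde\rho=\int\gamma_\Sigma(\cdot-y)\,\nu(d\Sigma,dy).
\end{equation}
\end{definition}

No symmetry is required of $\tilde\rho$. The relation is clearly preserved by sums with nonnegative coefficients and by convolution with a centered Gaussian. It has three further properties.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(i)] The relation $\preceq$ is closed under convergence of both sides in $L^1$.
\item[(ii)] Let $\rho$ and $\tilde\rho$ be probability densities that are averages of $\gamma_\Sigma$ and of $\gamma_{\tilde\Sigma}(\cdot-y)$, respectively, over random $\Sigma$ and $(\tilde\Sigma,y)$. If $\tilde\Sigma$ is stochastically larger than $\Sigma$, then $\tilde\rho\preceq\rho$.
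\item[(iii)] If $\tilde\rho\preceq\rho$, $V$ is of class {\rm(G)} and $\int V\rho<\infty$, then $\int V\tilde\rho\ge\int V\rho$, with equality only if $\tilde\rho=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). We may normalize all masses to $1$. Let $(\Sigma_k,y_k)$ have law $\nu_k$, and let $Z$ be an independent standard Gaussian vector. By assumption, $\Sigma_k^{1/2}Z$ and $\Sigma_k^{1/2}Z+y_k$ converge in law. Hence $\Sigma_k$ and $y_k$ are tight, and any weak limit of $\nu_k$ satisfies \eqref{order} for the limiting densities.

(ii). The hypothesis means that every bounded increasing function on $\mathbb S_+$ has a mean at $\tilde\Sigma$ at least as large as at $\Sigma$. By Strassen's theorem \cite[Theorem 1]{KKO}, there is then a coupling with $\tilde\Sigma\ge\Sigma$ almost surely. Adjoin $y$ with its conditional law given $\tilde\Sigma$. It remains to note that $\gamma_{\tilde\Sigma}(\cdot-y)$ is the average of $\gamma_\Sigma(\cdot-y-y')$ over $y'$ with law $\gamma_{\tilde\Sigma-\Sigma}$.

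(iii). If $\zeta$ is a centered real Gaussian variable, possibly zero, and $c\ne0$, then the mean of $|\zeta+c|^p$ is strictly larger than that of $|\zeta|^p$. For $y\ne0$ we have $V(y)>0$, so $y\cdot\xi\ne0$ on a set of positive $\omega$-measure. Therefore $\int V\gamma_\Sigma(\cdot-y)>\int V\gamma_\Sigma$ whenever $y\ne0$. Now integrate with respect to $\nu$.
\end{proof}

The following comparison principle is the main step.

\begin{proposition}\label{prop:comp}
Let $V$ be of class {\rm(G)}, and let $\rho[W]$ denote the square of the normalized ground state of $-\Delta+V-W$. If $\tilde W,W\in L^1\cap L^2$ and $\tilde W\preceq W$, then $\rho[\tilde W]\preceq\rho[W]$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reductions.} We may convolve $\tilde W$ and $W$ with $\gamma_{\eps I}$ and let $\eps\to0$ at the end, by Lemma \ref{lem:order}(i). So we assume that $\Sigma\ge\eps I$ in the representation \eqref{order} of $(\tilde W,W)$. For $A\in\mathbb S_+$ put $g_A(x)=e^{-x\cdot Ax/2}$. Then $\gamma_\Sigma$ is a bounded multiple of $g_{\Sigma^{-1}}$.

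For $0<p<2$ we have
\[
|r|^p=c_p\int_0^\infty\big(1-e^{-sr^2/2}\big)s^{-1-p/2}\,ds,
\]
and we truncate this integral to $s>1/k$. For $p=2$ we use $k(1-e^{-r^2/k})\nearrow r^2$. In both cases, integrating with $r=x\cdot\xi$ against $\omega$ gives bounded potentials $V^k\nearrow V$ such that, for some constant $c$, the function $c-V^k$ is a finite positive mixture of the $g_A$. Consequently there is a finite measure $\pi$ on $\mathbb S_+\times\R^2$ with
\begin{equation}\label{mix}
c-V^k+W=\int g_A\,\pi(dA,dy),\qquad c-V^k+\tilde W=\int g_A(\cdot-y)\,\pi(dA,dy).
\end{equation}

Let $\rho_{k,T}$ be the probability density proportional to $(e^{-T(-\Delta+V^k-W)}g)^2$, and define $\tilde\rho_{k,T}$ in the same way with $\tilde W$. Letting $k\to\infty$ in \eqref{FK}, and then $T\to\infty$, we see that these densities converge in $L^1$ to $\rho[W]$ and $\rho[\tilde W]$. By Lemma \ref{lem:order}(i), it suffices to prove $\tilde\rho_{k,T}\preceq\rho_{k,T}$.

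\emph{Step 2. Gaussian calculations.} Apply \eqref{Poisson} to both formulas in \eqref{mix}, with the same Poisson process, and put
\[
f(\eta)=\mathbf E\prod_{(s,A,y)\in\eta}g_A(X_s),\qquad\tilde f(\eta)=\mathbf E\prod_{(s,A,y)\in\eta}g_A(X_s-y).
\]
Fix a finite set of times containing all those under consideration, and let $\Lambda$ be the inverse covariance of $X$ at these times. Weighting $\mathbf P$ by either product gives a Gaussian vector whose inverse covariance is $\Lambda$ plus the matrices $A$, placed in the diagonal blocks at the times $s$. Hence the covariance $\Sigma_s(\eta)$ of $X_s$ is the same for the two weights, and it is decreasing in $\eta$. The mean is zero for the first weight. Let $y(\eta)$ be the mean of $X_0$ for the second. By \eqref{FK} and \eqref{Poisson},
\begin{equation}\label{rep}
\rho_{k,T}=\frac{\EE\big[f\,\gamma_{\Sigma_0(\eta)}\big]}{\EE[f]},\qquad
\tilde\rho_{k,T}=\frac{\EE\big[\tilde f\,\gamma_{\Sigma_0(\eta)}(\cdot-y(\eta))\big]}{\EE[\tilde f]}.
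\end{equation}
Next,
\[
\frac{f(\eta\cup\{(s,A,y)\})}{f(\eta)}=\det\big(I+A^{1/2}\Sigma_s(\eta)A^{1/2}\big)^{-1/2}
\]
is increasing in $\eta$, so $f$ satisfies the hypothesis of Lemma \ref{lem:FKG}. Finally, completing the square gives
\[
G(\eta):=\frac{\tilde f(\eta)}{f(\eta)}=\exp\Big(-\frac12\min_{z}\Big\{z\cdot\Lambda z+\sum_{(s,A,y)\in\eta}(z_s-y)\cdot A(z_s-y)\Big\}\Big).
\]
Each point of $\eta$ adds a nonnegative term under the minimum. Thus $0<G\le1$ and $G$ is decreasing.

\emph{Step 3. Conclusion.} Let $\varphi$ be bounded and increasing on $\mathbb S_+$. Then $F(\eta)=\varphi(\Sigma_0(\eta))$ is decreasing, and Lemma \ref{lem:FKG} gives
\[
\frac{\EE[\tilde fF]}{\EE[\tilde f]}\ge\frac{\EE[fF]}{\EE[f]}.
\]
So the covariance in the second formula of \eqref{rep} is stochastically larger than that in the first. Lemma \ref{lem:order}(ii) completes the proof.
\end{proof}

To use the proposition we need a square integrable density lying above a given solution.

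\begin{lemma}\label{lem:start}
Let the traps be of class {\rm(G)}, and let $u$ be a positive solution of \eqref{GP}. For all sufficiently small $\eps>0$ and all $i$,
\[
u_i^2\preceq m_i\rho^\eps,\qquad\text{where }\ \rho^\eps:=\frac1\eps\int_0^\eps\gamma_{sI}\,ds\in L^1\cap L^2.
\]
\end{lemma}

\begin{proof}
Since $\|\gamma_{sI}\|_2=(4\pi s)^{-1/2}$, we have $\rho^\eps\in L^2$. Choose $\kappa>0$ and $c\ge1$ such that $V_i-\mu_i\le\kappa^2|x|^2+c$, and let $H_0=-\Delta+\kappa^2|x|^2+c$. By the equation and the decay of $u_i$, the function $h=H_0u_i$ is nonnegative and belongs to $L^2$. Thus
\[
u_i^2=\int_0^\infty\!\!\int_0^\infty h_th_{t'}\,dt\,dt',\qquad h_t:=e^{-tH_0}h,\qquad\|h_t\|_2\le e^{-t}\|h\|_2.
\]
By Mehler's formula, $h_t$ is a positive mixture of translates of the Gaussian with inverse covariance $\kappa\coth(2\kappa t)I$. Hence $h_th_{t'}$ is a positive mixture of translates of $\gamma_{sI}$, of total mass at most $e^{-t-t'}\|h\|_2^2$, where
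\[
\frac1s=\kappa\coth(2\kappa t)+\kappa\coth(2\kappa t')\le2\kappa+\frac1{\min(t,t')}.
\]
If $s\le\delta\le1/(4\kappa)$, then $\min(t,t')\le2\delta$. In the resulting representation of $u_i^2$, the set $\{s\le\delta\}$ therefore has mass at most $4\delta\|h\|_2^2$. So, after dividing by $m_i$, the variance $s$ is stochastically larger than a uniform variable on $[0,\eps]$, provided $\eps\le1/(4\kappa)$ and $4\eps\|h\|_2^2\le m_i$. Now apply Lemma \ref{lem:order}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:G}}

Write $\rho_i[W]$ for the map of Proposition \ref{prop:comp} with $V=V_i$. Let $u^{(1)},u^{(2)}$ be any two positive solutions of \eqref{GP}, and set
\[
\mathcal S=\big\{v\in\mathcal M:\ v_i\ge0\ \text{ and }\ (u_i^{(l)})^2\preceq v_i^2\ \text{ for all }i\text{ and }l=1,2\big\}.
\]

\emph{Step 1. The set $\mathcal S$ is nonempty.} Each positive solution $u$ satisfies $u_i^2=m_i\rho_i[W_i]$. By Proposition \ref{prop:comp}, if $\varrho_j\in L^1\cap L^2$ and $(u_j^{(l)})^2\preceq\varrho_j$ for all $j$, then
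\begin{equation}\label{invariant}
(u_i^{(l)})^2\preceq m_i\,\rho_i\Big[\sum_j\beta_{ij}\varrho_j\Big]\qquad\text{for all }i.
\end{equation}
By Lemma \ref{lem:start}, we may take $\varrho_j=m_j\rho^\eps$ with one $\eps$ for both solutions. The square roots of the right-hand sides of \eqref{invariant} then form an element of $\mathcal S$.

\emph{Step 2. The set $\mathcal S$ contains a positive solution.} On $\mathcal M$ we have $E(v)\ge(1-\Gamma)\sum_i\|v_i\|_{\mathcal H_i}^2$. By the compact embedding and Lemma \ref{lem:order}(i), $E$ attains its minimum over $\mathcal S$ at some $v$. Fix $i$, put $W=\sum_j\beta_{ij}v_j^2$, and let $v'$ be obtained from $v$ by replacing $v_i$ with $v_i'=(m_i\rho_i[W])^{1/2}$. By \eqref{invariant}, $v'\in\mathcal S$. With $H=-\Delta+V_i-W$, we compute
\[
0\le E(v')-E(v)=\langle v_i',Hv_i'\rangle-\langle v_i,Hv_i\rangle-\frac{\beta_{ii}}2\int\big((v_i')^2-v_i^2\big)^2.
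\]
Since $v_i'$ is the only nonnegative minimizer of the form of $H$ with mass $m_i$, this forces $v_i=v_i'$. As $i$ was arbitrary, $v$ is a positive solution of \eqref{GP}.

\emph{Step 3. Comparison of energies.} Let $p_i$ be the degree of $V_i$. For any positive solution $u$, the curve $u^\tau(x)=\tau u(\tau x)$ lies in $\mathcal M$, and
\[
E(u^\tau)=\tau^2\big(K(u)-N(u)\big)+\sum_i\tau^{-p_i}\int V_iu_i^2.
\]
The derivative at $\tau=1$ vanishes, whence
\begin{equation}\label{virial}
E(u)=\sum_i\Big(1+\frac{p_i}2\Big)\int V_iu_i^2.
\end{equation}
Applying \eqref{virial} to $v$ and to $u^{(l)}$, and using Lemma \ref{lem:order}(iii), we get $E(v)\le E(u^{(l)})$, with equality only if $v=u^{(l)}$.

Now take $u^{(1)}$ to be a ground state, which exists by Lemma \ref{lem:threshold}. Then $v=u^{(1)}$. If $u^{(2)}$ is also a ground state, then $v=u^{(2)}$ as well, which proves uniqueness. In general we obtain $(u_i^{(2)})^2\preceq(u_i^{(1)})^2$. So $(u_i^{(1)})^2$ is a mixture of centered Gaussians, and \eqref{peak} follows from Anderson's inequality $\gamma_\Sigma(S-y)\le\gamma_\Sigma(S)$ for symmetric convex $S$ \cite{An}. \qed

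\section{Uniqueness and Non-degeneracy: Traps of Class (R)}

Until Subsection 4.2, the traps are of class (R) and $u$ is an arbitrary positive solution of \eqref{GP}. We do not assume $\Gamma<1$. We use the notation \eqref{WL}, and ``even'' means even in each variable.

\begin{lemma}\label{lem:sym}
Each $u_i$ is even, and $\partial_ku_i<0$ in $\{x_k>0\}$ for $k=1,2$.
\end{lemma}

This is proved by moving planes in Appendix A. The first part of the next lemma is a familiar consequence of such monotonicity, cf. \cite{DGP}.

\begin{lemma}\label{lem:mixed}
\begin{enumerate}
\item[(i)] If $\phi\in\X\setminus\{0\}$ vanishes on one of the coordinate axes, then $\Q(\phi)>0$.
\item[(ii)] The potential $U_i=V_i-W_i$ satisfies $\partial_1U_i\ge0$, $\partial_2U_i\ge0$ and $\partial_1\partial_2U_i\le0$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By symmetry it suffices to treat $\phi$ supported in $\{x_1\ge0\}$. The functions $z_i=-\partial_1u_i$ are positive in $\{x_1>0\}$ and satisfy
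\[
L_iz_i-2u_i\sum_j\beta_{ij}u_jz_j=u_i\,\partial_1V_i.
\]
If $\phi_i=z_if_i$ has compact support in the open half-plane, integration by parts gives
\[
\Q(\phi)=\sum_i\int\big(z_i^2|\nabla f_i|^2+u_iz_i\,\partial_1V_i\,f_i^2\big)+\sum_{i,j}\beta_{ij}\int u_iu_jz_iz_j(f_i-f_j)^2.
\]
Thus $\Q(\phi)\ge\sum_i\int_{x_1>0}z_i^{-1}u_i\,\partial_1V_i\,\phi_i^2$. This inequality extends to general $\phi$ by density and Fatou's lemma, and the weight is positive almost everywhere.

(ii). The first two inequalities follow from Lemma \ref{lem:sym}. The functions $y_i=\partial_1\partial_2u_i\in\mathcal H_i$ vanish on both axes and satisfy
\begin{align*}
L_iy_i-2u_i\sum_j\beta_{ij}u_jy_j={}&-u_i\,\partial_1\partial_2V_i-\partial_1U_i\,\partial_2u_i-\partial_2U_i\,\partial_1u_i\\
&+2u_i\sum_j\beta_{ij}\,\partial_1u_j\,\partial_2u_j.
\end{align*}
Every term on the right is nonnegative in $\Omega$. Test with $\phi_i=1_\Omega\max(-y_i,0)$ and sum over $i$. Since $\beta_{ij}\ge0$, we obtain $\Q(\phi)\le0$, so $\phi=0$ by (i). Hence $y_i\ge0$ in $\Omega$, and there
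\[
\partial_1\partial_2W_i=2\sum_j\beta_{ij}\big(\partial_1u_j\,\partial_2u_j+u_jy_j\big)\ge0.\qedhere
\]
\end{proof}

For $r\in(0,\infty]^2$ let $R(r)=(-r_1,r_1)\times(-r_2,r_2)$. Let $L^2_e$ be the space of even functions in $L^2(\R^2)$, and define
\begin{gather*}
\A h(r)=\frac1{4r_1r_2}\int_{R(r)}h\qquad(r\in\Omega),\\
\C=\big\{h\in L_e^2:\ \A h\text{ is nonincreasing in }r_1\text{ and in }r_2\big\}.
\end{gather*}
The set $\C$ is a closed convex cone. We have $\C\cap(-\C)=\{0\}$, because $\A h\to0$ as $r_1r_2\to\infty$. It contains every $h\in L^2_e$ that is nonincreasing in $|x_1|$ and $|x_2|$. In particular it contains $u_i^2$ and the indicators of bounded centered rectangles, so its linear span is dense in $L_e^2$.

Let $\Pi_i$ be the $L^2$ projection onto $u_i^\perp$, and put
\[
\chi_ih=2u_i\,L_i^{-1}\Pi_i(u_ih),
\]
with the inverse taken on $u_i^\perp$. This is a compact self-adjoint operator on $L^2_e$. It gives the first-order change of the density $u_i^2$ when the potential $U_i$ is lowered by $h$.

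\begin{proposition}\label{prop:cone}
$\chi_i(\C)\subset\C$ for every $i$.
\end{proposition}

\begin{proof}
We drop the index $i$ and fix $h\in\C$.

\emph{Step 1. Reductions.} For $t>0$ and a centered rectangle $R$, possibly unbounded, set
\[
\Theta_t(R)=\frac{\langle1_Ru,\ e^{-tL}(uh)\rangle}{\int_Ru^2}.
\]
Since $L^{-1}\Pi=\int_0^\infty e^{-tL}\Pi\,dt$, we have
\[
\A(\chi h)(r)=2\,\A(u^2)(r)\int_0^\infty\big[\Theta_t(R(r))-\Theta_t(\R^2)\big]\,dt.
\]
It suffices to show that
\begin{equation}\label{Theta}
\Theta_t(R')\ge\Theta_t(R)\qquad\text{whenever }R'\subset R,
\end{equation}
for then both factors above are nonnegative and nonincreasing in $r$.

As $T\to\infty$, $e^{-TL}g$ converges to a positive multiple of $u$ in $L^2\cap L^\infty$. By the Feynman-Kac formula, $\Theta_t(R)$ is therefore the limit, as $T\to\infty$, of
\begin{equation}\label{ThetaT}
\frac{\mathbf E\big[h(X_t)1_R(X_0)\,e^{-\int_{-T}^TU(X_s)ds}\big]}{\mathbf E\big[1_R(X_0)\,e^{-\int_{-T}^TU(X_s)ds}\big]}.
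\end{equation}
Fix $T>t$. By dominated convergence, we may replace $U$ in \eqref{ThetaT} by $U^k(x)=U(|x_1|\wedge k,|x_2|\wedge k)$. The fundamental theorem of calculus gives
\[
U(k,k)-U^k=\int1_{R(r)}\,\pi(dr),
\]
where $\pi$ has density $-\partial_1\partial_2U$ on $(0,k)^2$, density $\partial_1U(r_1,k)$ on $(0,k)\times\{\infty\}$, and density $\partial_2U(k,r_2)$ on $\{\infty\}\times(0,k)$. By Lemma \ref{lem:mixed}(ii), $\pi$ is a finite positive measure. So \eqref{Poisson} applies, and the product there is the indicator of the event
\[
D_\eta=\{X_s\in R(r)\ \text{for all }(s,r)\in\eta\}.
\]

\emph{Step 2. Conditioning on rectangles.} Let $\eta$ be any finite set of points $(s,r)$. Given $D_\eta$, the two coordinates of $X_s$ are independent. The density of each is proportional to a product of a forward and a backward factor. Each factor is obtained from $e^{-x^2/2}$ by alternately applying the one-dimensional heat semigroup and multiplying by indicators of symmetric intervals. These densities are therefore even and nonincreasing on $[0,\infty)$.

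For even nonnegative functions on $\R$, write $\varphi'\trianglerighteq\varphi$ if $\varphi'(x)\varphi(y)\ge\varphi'(y)\varphi(x)$ for $0\le x\le y$. This relation is preserved by taking products, and by multiplying $\varphi'$, or both functions, by the indicator of a symmetric interval. It is also preserved by the heat semigroup. Indeed, on even functions the heat kernel is a multiple of $e^{-(x^2+y^2)/4s}\cosh(xy/2s)$, whose ordered $2\times2$ minors on $[0,\infty)^2$ are nonnegative, and the Cauchy-Binet formula applies (see \cite{Ka}). Hence, if $\eta\subset\eta'$, the corresponding densities of each coordinate of $X_s$ satisfy $\varphi'\trianglerighteq\varphi$. It follows that
\begin{equation}\label{mono1}
\mathbf P(X_s\in R(r)\mid D_\eta)\quad\text{is increasing in }\eta.
\end{equation}

We claim also that, among configurations with no point at time $t$,
\begin{equation}\label{mono2}
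\mathbf E[h(X_t)\mid D_\eta]\quad\text{is increasing in }\eta.
\end{equation}
For such configurations the densities $\varphi,\varphi'$ at time $t$ are continuous and positive. We use Khinchin's representation
\[
\varphi=\int_0^\infty\frac{1_{(-r,r)}}{2r}\,d\Phi(r),\qquad\Phi(r)=\int_{-r}^r\big(\varphi(x)-\varphi(r)\big)\,dx,
\]
and define $\Phi'$ from $\varphi'$ in the same way. The ratio $\ell=\varphi'/\varphi$ is nonincreasing on $[0,\infty)$. If $\ell(r)\ge1$, then for $|x|\le r$ we have
\[
\varphi'(x)-\varphi'(r)\ge\ell(r)\big(\varphi(x)-\varphi(r)\big)\ge\varphi(x)-\varphi(r),
\]
so $\Phi'(r)\ge\Phi(r)$. If $\ell(r)\le1$, the same conclusion follows from $1-\Phi(r)=2r\varphi(r)+2\int_r^\infty\varphi$. Thus, in each coordinate, the half-width $r$ decreases stochastically when $\eta$ increases. Since
\[
\mathbf E[h(X_t)\mid D_\eta]=\iint\A h(r_1,r_2)\,d\Phi_1(r_1)\,d\Phi_2(r_2)
\]
and $\A h$ is nonincreasing in both variables, \eqref{mono2} follows.

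\emph{Step 3. Averaging over $\eta$.} Almost surely, the Poisson process has no point at time $t$. Put
\begin{gather*}
f(\eta)=\mathbf P(D_\eta,\ X_0\in R),\qquad G(\eta)=\mathbf P(X_0\in R'\mid D_\eta,\ X_0\in R),\\
F(\eta)=\mathbf E[h(X_t)\mid D_\eta,\ X_0\in R],
\end{gather*}
and define $F'$ like $F$, with $R'$ in place of $R$. The conditions on $X_0$ amount to adding points at time $0$. By \eqref{mono1}, $f$ satisfies the hypothesis of Lemma \ref{lem:FKG} and $G$ is increasing. By \eqref{mono2}, $F$ is increasing and $F'\ge F$. Also $f|F|\le\mathbf E|h(X_t)|<\infty$. Therefore
\[
\frac{\EE[fGF']}{\EE[fG]}\ge\frac{\EE[fGF]}{\EE[fG]}\ge\frac{\EE[fF]}{\EE[f]}.
\]
The outer terms are the quotients \eqref{ThetaT}, with $U^k$ in place of $U$, for $R'$ and $R$ respectively. This proves \eqref{Theta}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:R}}

Let $\chi=\operatorname{diag}(\chi_1,\dots,\chi_n)$ and $(Bh)_i=\sum_j\beta_{ij}h_j$ act on $(L_e^2)^n$. Let $\theta$ be the common spectral radius of $B\chi$ and its adjoint $\chi B$.

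\emph{Step 1. We have $\theta<1$.} We may assume $\theta>0$. By Proposition \ref{prop:cone}, the compact operator $B\chi$ preserves $\C^n$. The Krein-Rutman theorem \cite[Theorem 19.2]{De} says that if a compact operator with positive spectral radius preserves a closed pointed convex cone with dense span, then the spectral radius is an eigenvalue of the adjoint, with an eigenvector in the dual cone. Hence there is $\sigma\in(L_e^2)^n\setminus\{0\}$ such that
\begin{equation}\label{KR}
\chi B\sigma=\theta\sigma,\qquad\int\sigma_ih\ge0\quad\text{for all }h\in\C\text{ and all }i.
\end{equation}
Then $\sigma_i=u_i\phi_i$, where $\phi_i\perp u_i$ and $\theta L_i\phi_i=2\Pi_i\big(u_i(B\sigma)_i\big)$. In particular $\int\sigma_i=0$, and $\sigma_i$ is integrable against every polynomial.

Write $Dh=\operatorname{div}(xh)=2h+x\cdot\nabla h$ and $\psi_i=u_i+x\cdot\nabla u_i$. Then $\psi_i\perp u_i$ and $2u_i\psi_i=D(u_i^2)$. Differentiating the equation for $\tau u_i(\tau x)$ at $\tau=1$ gives
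\[
L_i\psi_i=(2\mu_i+DW_i-DV_i)\,u_i.
\]
Computing $\theta\langle\phi_i,L_i\psi_i\rangle$ in two ways, we find
\[
\theta\int\sigma_i(DW_i-DV_i)=\int D(u_i^2)\,(B\sigma)_i.
\]
We sum over $i$ and use the symmetry of $B$ to obtain
\begin{equation}\label{identity}
(1-\theta)\sum_i\int\sigma_i\,DW_i=-\theta\sum_i\int\sigma_i\,DV_i.
\end{equation}

For even locally Lipschitz $h$, the divergence theorem gives
\begin{equation}\label{AD}
\A(Dh)(r)=\int_0^1\big[h(r_1,sr_2)+h(sr_1,r_2)\big]\,ds.
\end{equation}
By Lemma \ref{lem:sym} and \eqref{AD}, $DW_i\in\C$. Hence $\int\sigma_iDW_i\ge0$ by \eqref{KR}.

We next show that $-\int\sigma_iDV_i>0$ whenever $\sigma_i\ne0$. Put $h_k=\max(k-V_i,0)$, so that $Dh_k\in\C$ by \eqref{AD}. Let $\zeta\in C_c^\infty(\Omega)$, and let $\varphi$ be the even extension of $\partial_1\partial_2(x_1x_2\zeta)$, so that $\A\varphi=\zeta$. For large $k$, we have $\A(Dh_k)=2k-\A(DV_i)$ near the support of $\zeta$. By \eqref{AD} and (R), both partial derivatives of this function are negative there. Hence $Dh_k\pm\eps\varphi\in\C$ for some $\eps>0$ independent of $k$. Using \eqref{KR}, $\int\sigma_i=0$ and dominated convergence, we get
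\[
\eps\Big|\int\sigma_i\varphi\Big|\le\lim_{k\to\infty}\int\sigma_i\,Dh_k=-\int\sigma_i\,DV_i.
\]
So the right-hand side is nonnegative. If it vanishes, then $\partial_1\partial_2\sigma_i=0$ in $\Omega$ in the sense of distributions, and $\sigma_i=0$ because $\sigma_i\in L^2_e$.

The right-hand side of \eqref{identity} is therefore positive, while the sum on the left is nonnegative. This gives $\theta<1$.

\emph{Step 2. Every positive solution is non-degenerate.} Consider
\[
\theta'=\sup\frac{2\sum_{i,j}\beta_{ij}\int u_iu_j\phi_i\phi_j}{\sum_i\langle\phi_i,L_i\phi_i\rangle},
\]
where the supremum is over even $\phi\in\X\setminus\{0\}$ with $\phi_i\perp u_i$ for all $i$. If $\theta'>0$, it is attained by compactness. The Euler-Lagrange equation for a maximizer reads $\chi B\sigma=\theta'\sigma$ with $\sigma_i=u_i\phi_i$. Thus $\theta'\le\theta<1$, and $\Q(\phi)>0$ for all such even $\phi$.

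A general $\phi$ with $\phi_i\perp u_i$ is a sum of four parts of definite parity in $x_1$ and $x_2$. These parts are orthogonal for $\Q$. The even part is still orthogonal to the $u_i$, and each of the other three vanishes on an axis. By Lemma \ref{lem:mixed}(i), $\Q(\phi)>0$ unless $\phi=0$.

\emph{Step 3. There is at most one positive solution.} The left- and right-hand sides of \eqref{GP} are polynomial in $(u,\mu,B,m)$, with values in $\X^*\times\R^n$. The linearization in $(u,\mu)$ is Fredholm of index zero, and it is injective at a positive solution by Step 2. By the analytic implicit function theorem, every positive solution lies on a locally unique analytic family of solutions parametrized by $(B,m)$. Nearby members are positive, since their components are eigenfunctions whose eigenvalues stay close to a simple, isolated lowest eigenvalue.

Given a positive solution for $B$, continue it to a branch $u^s$ of positive solutions for the couplings $sB$, with $s$ decreasing from $1$ and $m$ fixed. Let $E_s$ and $\Q_s$ be the corresponding energy and form, and let $N$ still be defined with $B$. Differentiating the equation in $s$ and testing with $\partial_su^s$, whose components are orthogonal to those of $u^s$, gives
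\[
\frac{d}{ds}N(u^s)=2\Q_s(\partial_su^s)\ge0.
\]
Also $\frac d{ds}E_s(u^s)=-N(u^s)$. Hence, for $0\le s\le1$ on the branch,
\[
\sum_i\|u_i^s\|^2_{\mathcal H_i}=E_s(u^s)+sN(u^s)\le E_1(u^1)+2N(u^1).
\]
The chemical potentials are then bounded too. By the compact embedding and the equation, at a lower endpoint of the branch a subsequence converges in $\X$ to a nonnegative solution with masses $m$. This limit is positive, and the implicit function theorem applies at it. So the branch extends to all of $[0,1]$.

At $s=0$ the system is linear and has exactly one positive solution. The set of $s$ where two branches coincide is thus nonempty and closed, and it is open by local uniqueness. So the two branches coincide at $s=1$. Together with Lemma \ref{lem:threshold} and Step 2, this proves (ii) and (iii).

\emph{Step 4. Nonexistence.} Suppose that $\Gamma=\Gamma(B,m)\ge1$ and that a positive solution exists. Let $u^s$, $0\le s\le1$, be its branch, and put $s_*=1/\Gamma$. For $s<s_*$, part (ii) shows that $E_s(u^s)\le E_s(v)$ for all $v\in\mathcal M$. Letting $s\nearrow s_*$, we find that $u^{s_*}$ is a ground state for $s_*B$. Since $\Gamma(s_*B,m)=1$, this contradicts Lemma \ref{lem:threshold}. \qed

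\subsection{Proof of Theorem \ref{thm:e}}

(i). A minimizer of \eqref{e} with $\int u_1^2=s$ also minimizes $E$ among pairs with masses $(s,1-s)$. By Lemma \ref{lem:threshold}, these masses satisfy $\Gamma<1$. So Theorem \ref{thm:G} or \ref{thm:R} applies, with $n=2$ if $0<s<1$ and with $n=1$ otherwise.

(ii). Let $\bar a=\max_{[0,1]}q$. Since
\[
a^*-q(s)=(a^*-a)s^2+(a^*-b)(1-s)^2+2(a^*-\beta)s(1-s),
\]
condition \eqref{range} gives $\bar a<a^*$. Put $v=(u_1^2+u_2^2)^{1/2}$. Then
\[
|\nabla u_1|^2+|\nabla u_2|^2\ge|\nabla v|^2,\qquad au_1^4+bu_2^4+2\beta u_1^2u_2^2\le\bar av^4.
\]
So $E(u_1,u_2)$ is at least the one-component energy of $v$ with coupling $\bar a$, and the pairs listed in (ii) are minimizers. Conversely, for any nonnegative minimizer we must have $v=U>0$ and equality in both inequalities. The first equality forces $(u_1,u_2)/U$ to be a constant vector $(\sqrt s,\sqrt{1-s})$, and the second gives $q(s)=\bar a$.

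Finally, assume $a\ge b$, as we may. If $\beta>a$, the only maximum point of $q$ is $s=\frac{\beta-b}{2\beta-a-b}$. If $\beta\le a$ and $b<a$, it is $s=1$. If $a=b\ge\beta$, both endpoints are maximum points. \qed

\appendix

\section{The Proofs of Lemmas \ref{lem:threshold} and \ref{lem:sym}}

\begin{proof}[\bf Proof of Lemma \ref{lem:threshold}]
The number $\Gamma$ is finite by the Gagliardo-Nirenberg inequality. If $\Gamma<1$, then $E$ is coercive on $\mathcal M$, and a nonnegative minimizer exists by the compact embedding.

Let $\Gamma\ge1$. By rearrangement and dilation, \eqref{Gamma} has a maximizing sequence of nonnegative radial functions with $K=1$. Radial $H^1$ functions embed compactly in $L^4$, so the supremum is attained at some $v\ge0$ with $K(v)=1$. Thus $v$ minimizes $\Gamma K-N$ under the constraints $\int v_i^2\le m_i$. Put $Z_i=\sum_j\beta_{ij}v_j^2$ and $I=\{i:\int v_i^2=m_i\}$.

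For $i\notin I$ the constraint is inactive, and the second variation gives $\Gamma\int|\nabla\phi|^2\ge\int Z_i\phi^2$ for all $\phi\in C_c^\infty(\R^2)$. In two dimensions this forces $Z_i=0$. The Euler-Lagrange equation then gives $v_i=0$. Hence $I\ne\emptyset$, and $\beta_{ij}=0$ for $i\notin I$, $j\in I$.

For $i\in I$, $v_i$ is a nonnegative $L^2$ eigenfunction of $-\Gamma\Delta-Z_i$. In particular $Z_i\not\equiv0$, so in two dimensions the lowest eigenvalue is negative. Thus $v_i$ is the corresponding eigenfunction and decays exponentially.

The components in $I$ do not interact with the others. Given $u\in\mathcal M$, replace $u_i$ by $\tau v_i(\tau x)$ for all $i\in I$. As $\tau\to\infty$, the energy of this group of components is $\tau^2(1-\Gamma)+o(1)$. If $\Gamma>1$, it tends to $-\infty$. If $\Gamma=1$, it tends to $0$, whereas the original energy of the group is at least $\sum_{i\in I}\int V_iu_i^2>0$. In both cases $u$ is not a minimizer.
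\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:sym}]
We use moving planes for cooperative systems, cf. \cite{BS}. For $t>0$ let $x^t=(2t-x_1,x_2)$ and $z_i^t(x)=u_i(x^t)-u_i(x)$. In $\{x_1>t\}$ we have
\begin{equation}\label{MP}
L_iz_i^t=\sum_jc_{ij}z_j^t+\big(V_i(x)-V_i(x^t)\big)u_i(x^t),
\end{equation}
where the coefficients $c_{ij}=\beta_{ij}u_i(x^t)\big(u_j(x^t)+u_j(x)\big)$ are nonnegative and bounded uniformly in $t$. The last term in \eqref{MP} is positive almost everywhere by (R).

Test \eqref{MP} with $\phi_i=1_{\{x_1>t\}}\max(-z_i^t,0)$. Since $V_i\to\infty$, there are $r_0$ and $C$, independent of $t$, such that
\[
\sum_i\|\phi_i\|_{H^1}^2\le C\sum_i\int_{|x|<r_0}\phi_i^2\le C'\,|\mathcal N_t|^{1/2}\sum_i\|\phi_i\|_{H^1}^2,
\]
where $\mathcal N_t$ is the set of points with $|x|<r_0$ and $x_1>t$ at which some $z_i^t$ is negative. Hence $z_i^t\ge0$ in $\{x_1>t\}$ for all $i$ whenever $|\mathcal N_t|$ is small. This is the case for $t\ge r_0$.

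If all $z_i^t\ge0$ for some $t>0$, then all $z_i^t>0$ in $\{x_1>t\}$ by \eqref{MP} and the strong maximum principle. Consequently $|\mathcal N_{t'}|\to0$ as $t'\to t$. The set of such $t$ is therefore open and closed in $(0,\infty)$, so it is all of $(0,\infty)$. Hopf's lemma gives $\partial_1u_i<0$ on each line $\{x_1=t\}$, $t>0$. Letting $t\to0$, and repeating the argument from the opposite direction, shows that $u_i$ is even in $x_1$. The variable $x_2$ is treated in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} T. W. Anderson, \emph{The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc. {\bf 6} (1955), 170--176.

\bibitem{Bai} M. Bai, \emph{Strict mass monotonicity for the two-dimensional Gross-Pitaevskii equation with harmonic and quartic traps}, arXiv:2612.26125.

\bibitem{BMSV} R. Bazaes, C. Mukherjee, M. Sellke and S. R. S. Varadhan, \emph{Effective mass of the Fr\"ohlich polaron and the Landau-Pekar-Spohn conjecture}, arXiv:2307.13058.

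\bibitem{BS} J. Busca and B. Sirakov, \emph{Symmetry results for semilinear elliptic systems in the whole space}, J. Differential Equations {\bf 163} (2000), 41--56.

\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. {\bf 85} (1982), 549--561.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang, \emph{On Sirakov's equal-frequency uniqueness conjecture}, arXiv:2607.28279.

\bibitem{DGP} L. Damascelli, M. Grossi and F. Pacella, \emph{Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 16} (1999), 631--652.

\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. {\bf 22} (1971), 89--103.

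\bibitem{FL} R. L. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. {\bf 210} (2013), 261--318.

\bibitem{GGYY} F. Gao, Yuxia Guo, S. Yan and W. Yu, \emph{Topological degree and existence of nontrivial normalized solutions for mass-critical Gross-Pitaevskii systems}, arXiv:2608.19663.

\bibitem{GLWZ1} Y. J. Guo, S. Li, J. C. Wei and X. Y. Zeng, \emph{Ground states of two-component attractive Bose-Einstein condensates I: Existence and uniqueness}, J. Funct. Anal. {\bf 276} (2019), 183--230.

\bibitem{GLWZ2} Y. J. Guo, S. Li, J. C. Wei and X. Y. Zeng, \emph{Ground states of two-component attractive Bose-Einstein condensates II: Semi-trivial limit behavior}, Trans. Amer. Math. Soc. {\bf 371} (2019), 6903--6948.

\bibitem{GLW} Y. J. Guo, C. S. Lin and J. C. Wei, \emph{Local uniqueness and refined spike profiles of ground states for two-dimensional attractive Bose-Einstein condensates}, SIAM J. Math. Anal. {\bf 49} (2017), 3671--3715.

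\bibitem{GS} Y. J. Guo and R. Seiringer, \emph{On the mass concentration for Bose-Einstein condensates with attractive interactions}, Lett. Math. Phys. {\bf 104} (2014), 141--156.

\bibitem{GWZZ} Y. J. Guo, Z.-Q. Wang, X. Y. Zeng and H. S. Zhou, \emph{Properties of ground states of attractive Gross-Pitaevskii equations with multi-well potentials}, Nonlinearity {\bf 31} (2018), 957--979.

\bibitem{GZZ1} Y. J. Guo, X. Y. Zeng and H. S. Zhou, \emph{Energy estimates and symmetry breaking in attractive Bose-Einstein condensates with ring-shaped potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 809--828.

\bibitem{GZZ2} Y. J. Guo, X. Y. Zeng and H. S. Zhou, \emph{Blow-up solutions for two coupled Gross-Pitaevskii equations with attractive interactions}, Discrete Contin. Dyn. Syst. {\bf 37} (2017), 3749--3786.

\bibitem{HO} M. Hirose and M. Ohta, \emph{Uniqueness of positive solutions to scalar field equations with harmonic potential}, Funkcial. Ekvac. {\bf 50} (2007), 67--100.

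\bibitem{KKO} T. Kamae, U. Krengel and G. L. O'Brien, \emph{Stochastic inequalities on partially ordered spaces}, Ann. Probab. {\bf 5} (1977), 899--912.

\bibitem{Ka} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{Ko} A. Koldobsky, \emph{Fourier Analysis in Convex Geometry}, Amer. Math. Soc., Providence, 2005.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. {\bf 105} (1989), 243--266.

\bibitem{MV} C. Mukherjee and S. R. S. Varadhan, \emph{Identification of the polaron measure I: Fixed coupling regime and the central limit theorem for large times}, Comm. Pure Appl. Math. {\bf 73} (2020), 350--383.

\bibitem{PR} L. P. Pitaevskii and A. Rosch, \emph{Breathing modes and hidden symmetry of trapped atoms in two dimensions}, Phys. Rev. A {\bf 55} (1997), R853--R856.

\bibitem{We} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. {\bf 87} (1983), 567--576.

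\bibitem{YT} S. Yu and C.-L. Tang, \emph{A separation threshold for ground states of two-component attractive Bose-Einstein condensates in displaced harmonic traps}, arXiv:2610.05183.

\end{thebibliography}

\end{document}
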